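# Metric Dimension is W[1]-complete parameterized by the feedback edge number

Claude

*Autonomous unpublished manuscript*

## Abstract

Eppstein asked in 2015 whether the metric dimension of a graph can be computed in fixed-parameter time in the feedback edge (cyclomatic) number. We show that the problem is W[1]-complete for this parameter. The same reduction shows that Metric Dimension is NP-complete on bipartite graphs with feedback vertex number at most 6 and pathwidth at most 10, which answers questions of Galby et al. and of Tale. We also locate the source of the hardness: the problem is fixed-parameter tractable in the feedback edge number when only boundedly many long pendant paths hang from the 2-core.

## 1. Introduction

Graphs are simple, connected and unweighted. We write $n$ for the number of vertices and $d$ for distance. A *geodesic* is a shortest path.

A vertex $\ell$ *separates* $y$ and $y'$ if $d(\ell,y)\ne d(\ell,y')$. A set of vertices, called *landmarks*, *resolves* $G$ if every two distinct vertices are separated by a landmark. The least size of such a set is $\dim(G)$ [1, 2]. Metric Dimension asks whether $\dim(G)\le k$. The *feedback edge number* of $G$ is $c=|E|-|V|+1$.

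### Previous results

The problem is polynomial on trees [1, 2]. Epstein, Levin and Woeginger [3] solved it in time $n^{O(c)}$, and Chakraborty, Foucaud and Hakanen [4] improved the exponent.

Eppstein [5] proved fixed-parameter tractability for the more restrictive max leaf number and asked whether it holds for $c$. Kellerhals and Koana [6] repeated the question after proving that Geodetic Set is fixed-parameter tractable in $c$. In [4] it is called a major open problem.

The known hardness results concern other parameters. The problem is:

- W[2]-hard in $k$ (Hartung and Nichterlein [7]);
- W[1]-hard in pathwidth (Bonnet and Purohit [8]), and in pathwidth plus feedback vertex number (Galby et al. [9]);
- NP-hard for pathwidth 24 (Li and Pilipczuk [10]), and even for treewidth 2 and pathwidth 5 (Benoit [11]).

These results leave open whether the problem is polynomial for each fixed feedback vertex number, a question raised in [9]. Tale [12] asks whether it is NP-complete when the feedback vertex number and the pathwidth are both constant.

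### New results

Let $\mathcal C$ be the class of bipartite graphs with feedback vertex number at most 6 and pathwidth at most 10.

**Theorem 1.** Metric Dimension parameterized by $c$ is W[1]-complete. It is W[1]-hard even on $\mathcal C$ and even when parameterized by $c+k$.

So the answer to Eppstein's question is positive if and only if FPT = W[1].

**Theorem 2.** Metric Dimension is NP-complete on $\mathcal C$.

The *core* of $G$ is obtained by repeatedly deleting leaves. A *pendant path at $v$* is a component $L$ of $G-v$ that is a path and is joined to $v$ by a single edge, at an end of $L$. Its length $|L|$ is its number of vertices. A *hair* is a pendant path at a core vertex. Let $\eta$ be the least nonnegative integer such that at most $\eta$ hairs have length greater than $\eta$.

**Theorem 3.** The metric dimension can be computed in time $2^{O(c^3(\eta+1)^2\log(c+1))}\,n^{O(1)}$.

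Bounded max leaf number implies bounded $c$ and $\eta$, so Theorem 3 extends the tractability result of [5]. It also allows any number of short hairs and arbitrary branching pendant trees.

### Approach and credit

We start from the idea behind Fluschnik's reduction for bicycle network design [13]. One prunes the pendant trees and cuts what remains into few corridors, each described by a few numbers. In [13] the number of corridors is linear in $c$ plus the number of terminals, since terminals cannot be pruned. Related decompositions appear in [3, 6].

For Metric Dimension, the objects that cannot be pruned are the hairs. If few hairs are long, the corridor description gives Theorem 3. In general it gives membership in W[1]. For hardness, we show that one corridor with many long hairs can store an arbitrary set $D$ and test whether the difference of two landmark positions lies in $D$.

Some smaller tools are borrowed:

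- The pruning rules adapt the classical argument for trees [1, 2].
- Pendant claws are used to force landmarks in [9].
- Encoding an index by opposite length offsets at two hubs appears in [12].
- Guessing the order of breakpoints follows [5].
- Encoding monotone constraints in 2-SAT is standard; see, for example, [14].

## 2. Pruning

Let $H$ be a graph with a cycle and let $A\subseteq V(H)$ be a set of free landmarks, called *anchors*. Define
$$\operatorname{ext}(H,A)=\min\{|X| : A\cup X\text{ resolves }H\}.$$
Thus $\dim(H)=\operatorname{ext}(H,\emptyset)$.

**Lemma 1.**

(a) If a pendant path $L$ at $v$ contains an anchor, then $\operatorname{ext}(H,A)=\operatorname{ext}(H-L,(A\setminus L)\cup\{v\})$.

(b) If $L,L'$ are distinct anchor-free pendant paths at $v$ with $|L|\ge|L'|$, then $\operatorname{ext}(H,A)=1+\operatorname{ext}(H-L,A\cup\{v\})$.

*Proof.* Deleting $L$ does not change the remaining distances. Every vertex of $L$ separates the same pairs of $H-L$ as $v$ does.

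(a) These observations give "$\ge$". Conversely, suppose that $(A\setminus L)\cup\{v\}\cup X$ resolves $H-L$. A single vertex resolves only a path, so there is some $\ell\in(A\setminus L)\cup X$. Choose $z\in A\cap L$.

The set $A\cup X$ separates all pairs in $H-L$, and $\ell$ separates all pairs in $L$. The quantity $d(\ell,y)-d(z,y)$ is greater than $d(\ell,v)-d(z,v)$ for $y\in L$, and at most this value for $y\notin L$. So the remaining pairs are separated too.

(b) The far end of $L$ separates each vertex of $L$ from all other vertices. Adding it to a solution for the smaller instance gives "$\le$".

Conversely, let $A\cup X$ resolve $H$. Then $X$ meets $L\cup L'$, since the neighbours of $v$ on these two paths must be separated. If $X$ meets $L$, then $X\setminus L$ is a solution for the smaller instance.

Otherwise $X$ meets only $L'$. The set $A\cup\{v\}\cup(X\setminus L')$ resolves $H-L'$ and avoids $L$. It therefore still resolves the graph when $L$ is shortened to length $|L'|$. That graph is $H-L$, up to renaming the path. ∎

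**Corollary 2.** Obtain $G$ from $H$ by giving each $a\in A$ a new neighbour with two new leaves attached. Then $\dim(G)=|A|+\operatorname{ext}(H,A)$.

*Proof.* For each $a\in A$, apply Lemma 1(b) at the new neighbour and then Lemma 1(a) at $a$. ∎

## 3. Hardness

### 3.1 Difference systems

We reduce from binary constraint satisfaction (CSP). Relations are listed explicitly, and every variable occurs in a constraint. This problem is NP-hard, and W[1]-hard in the number of constraints, because it expresses $\kappa$-Clique with $\binom\kappa2$ constraints.

A *difference system* has integer variables $x_{\sigma,i}$ for $\sigma\in\{1,2\}$ and $1\le i\le s$. It has $m\ge1$ constraints, and each constraint $\gamma$ has the form
$$x_{1,i_1}-x_{2,i_2}\in D_\gamma .$$

**Lemma 3.** From a binary CSP with $m_0$ constraints one can compute in polynomial time a difference system with $s,m=O(m_0)$ and a polynomially bounded even integer $N\ge2$ such that:

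- if the CSP is satisfiable, then the system has a solution with values in $[1,N-1]$;
- if the system has an integer solution, then the CSP is satisfiable.

*Proof.* Replace each constraint by a new variable ranging over its allowed pairs, tied to the two original variables by consistency constraints. The CSP is now bipartite. Pad both sides to $s-1$ variables, and identify all domains with subsets of $\{0,\dots,B-1\}$.

For all $i,j<s$ impose
$$x_{1,s}-x_{2,s}\in\{0\},\qquad x_{1,i}-x_{2,s}\in\{0,B,\dots,(B-1)B\},\qquad x_{1,s}-x_{2,j}\in\{0,\dots,B-1\}.$$
These constraints say that $x_{1,s}=x_{2,s}=z$, $x_{1,i}=z+a_iB$ and $x_{2,j}=z-b_j$ for some integer $z$ and some $a_i,b_j\in\{0,\dots,B-1\}$.

For a relation $R$ between variable $i$ of the first side and variable $j$ of the second, impose $x_{1,i}-x_{2,j}\in\{aB+b:(a,b)\in R\}$. This holds exactly when $(a_i,b_j)\in R$. Taking $z=B$ and $N=2B^2$ gives the required range. ∎

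### 3.2 The graph

Put
$$K=10N,\qquad M=20sK,\qquad \alpha^+(i)=i,\qquad \alpha^-(i)=s+1-i.$$
The graph $H$ consists of disjoint trees, called *sites*, joined by internally disjoint long paths, called *wires*.

There are five *hub sites*:

- the *spine*, which is a path of length $2N$ with ends $P_1,P_2$ and midpoint $Q$, together with a leaf $q$ adjacent to $Q$;
- four single vertices $S_\sigma^\varepsilon$ for $\sigma\in\{1,2\}$ and $\varepsilon\in\{+,-\}$, called *address hubs*.

The other sites are *gadget sites*, of three kinds.

**Variable $x_{\sigma,i}$.** The site is a path $\rho,r,r_0,r_1,\dots,r_N$. It has four wires:

- from $r_N$ to $P_\sigma$, of length $M$;
- from $r$ to $Q$, of length $M-1$;
- from $r$ to $S_\sigma^\varepsilon$, of length $M+(2\alpha^\varepsilon(i)+1)K$, for both $\varepsilon$.

**Constraint $\gamma$ on $x_{1,i_1}$ and $x_{2,i_2}$.** The site consists of a path $u_{-N},\dots,u_N$, a path $w=v_0,v_1,\dots,v_{2N+1}$, the edge $wu_0$, and a hair of length $N$ at $u_t$ for every $t\in[-N,N]\setminus D_\gamma$. It has seven wires:

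- from $u_{-N}$ to $P_1$, from $u_N$ to $P_2$, and from $v_{2N+1}$ to $Q$, each of length $M$;
- from $w$ to $S_\sigma^\varepsilon$, of length $M-2\alpha^\varepsilon(i_\sigma)K$, for all $\sigma$ and $\varepsilon$.

```
                |  |        |       hairs at u_t for t not in D
P1 ~~~~~ u_-N --+--+-- u_0 -+---- u_N ~~~~~ P2
                        |
   address hubs ~~~~~~  w -- v_1 -- ... -- v_2N+1 ~~~~~ Q
```

**Auxiliary vertices $a_1,a_2$.** The vertex $a_\sigma$ is a site by itself. It has a wire of length $M$ to $P_\sigma$ and a wire of length $M+1$ to $S^+_{3-\sigma}$.

The anchor set $A$ consists of the four address hubs, $a_1$, $a_2$, and the vertex $w=w_\gamma$ of every constraint. We will show that $\operatorname{ext}(H,A)\le2s$ if and only if the CSP is satisfiable.

### 3.3 Distances

Every site has diameter at most $4N+2\le K$. Every wire length is within $\Delta=(2s+1)K$ of $M$. Since $M>5\Delta+3K$, for $j\le2$ we have
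$$j(M+\Delta)+(j+1)K<(j+1)(M-\Delta).$$
This gives the following fact, which we use throughout.

> **Wire principle.** Between two site vertices, a path using $j\le2$ wires is shorter than every path using more than $j$ wires.

Every wire joins a gadget site to a hub site, and every gadget site has a wire to the spine. Hence a geodesic between different gadget sites uses exactly two wires and passes through one hub site.

Comparing the one-wire paths gives, for a variable site on side $\sigma$ and $0\le x\le N$,
$$d(r_x,Q)=M+x,\qquad d(r_x,P_\sigma)=M+N-x,\qquad d(r_x,P_{3-\sigma})=M+N+x. \tag{1}$$
With $E=M+N+1$, every constraint satisfies
$$d(w_\gamma,P_1)=d(w_\gamma,P_2)=E,\qquad d(w_\gamma,Q)=E+N. \tag{2}$$

### 3.4 The constraint gadget

Fix an assignment $x$ with values in $[0,N]$. Let $W_x$ consist of $A$ and, in the site of each variable $x_{\sigma,i}$, the vertex $r_{x_{\sigma,i}}$.

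Fix a constraint $\gamma$. Let $x_1,x_2$ be the values of its two variables, and let $\ell_1,\ell_2\in W_x$ be their landmarks. Let $T=T_\gamma$ be the tree formed by the site of $\gamma$ and its three wires to the spine. Put $T^\circ=T-\{P_1,P_2,Q\}$.

Extend the names $u_t$ along the whole $P_1$–$P_2$ path of $T$, and the names $v_j$ along the whole $w$–$Q$ path. A vertex is *over* $u_t$ if it is $u_t$ or lies on the hair at $u_t$. Its *height* is its distance from $u_t$.

Write $z^+=\max(z,0)$, and define $g=(g_1,g_2)$ on $T^\circ$ by
$$g(y)=\begin{cases}
\big(1+(t-x_1)^+,\ 1+t\big)&\text{if $y$ is over $u_t$, } t\ge0,\\
\big(1+t,\ 1+(t-x_2)^+\big)&\text{if $y$ is over $u_{-t}$, } t\ge0,\\
\big((j-x_1)^+,\ (j-x_2)^+\big)&\text{if } y=v_j .
\end{cases}\tag{3}$$

**Lemma 4.**

(a) For $y\in T^\circ$ we have $d(w,y)=d_T(w,y)$, and $d(w_{\gamma'},y)>d(w,y)$ for all $\gamma'\ne\gamma$.

(b) For $y$ in the site of $\gamma$ and $\ell\in W_x\setminus\{\ell_1,\ell_2\}$ we have $d(\ell,y)=d(\ell,w)+d(w,y)$.

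(c) For $y\in T^\circ$ and $\sigma\in\{1,2\}$ we have $d(\ell_\sigma,y)=d(w,y)+M+E+N-x_\sigma-2g_\sigma(y)$.

*Proof.* Among the vertices of $T$, only $w,P_1,P_2,Q$ are incident with edges outside $T$. So for $\ell\in W_x$ and $y\in T^\circ$,
$$d(\ell,y)=\min_{b\in\{w,P_1,P_2,Q\}}\big(d(\ell,b)+d_T(b,y)\big). \tag{4}$$

(a) Let $\ell$ be $w$ or $w_{\gamma'}$, and let $b\in\{P_1,P_2,Q\}$. By (2), $d(\ell,b)=d_T(w,b)$. Since $b$ is a leaf of $T$ other than $w$ and $y$, its term in (4) exceeds $d_T(w,y)$. The remaining term is $d(\ell,w)+d_T(w,y)$. Both claims follow.

(b) The claim is trivial for $\ell=w$, and follows from the wire principle if $\ell$ is an address hub. Otherwise $\ell$ lies in another gadget site. We check that $d(\ell,w)\le2M-K+N+1$.

- Suppose $\ell$ belongs to $x_{\sigma,i}$ with $i\ne i_\sigma$. The path through $S_\sigma^\varepsilon$ has length at most $N+1+2M+K+2K(\alpha^\varepsilon(i)-\alpha^\varepsilon(i_\sigma))$. For one choice of $\varepsilon$, the last difference is at most $-1$.
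- If $\ell=a_\sigma$, the path through its address hub has length at most $2M+1-2K$.
- If $\ell=w_{\gamma'}$, a path through an address hub has length at most $2M-4K$.

Since $d(w,y)\le2N+1$, we get $d(\ell,y)\le2M-K+3N+2<2M-1$. A two-wire path through the spine has length at least $2M-1$. So a geodesic from $\ell$ to $y$ passes through an address hub, and hence through $w$.

(c) A two-wire path from $\ell_\sigma$ to $w$ through an address hub is longer than $2M+K$. The path through $P_\sigma$ has length at most $2M+2N+1$, which is smaller. So a geodesic from $\ell_\sigma$ to $w$ passes through the spine and then runs inside $T$. The term $b=w$ can therefore be dropped from (4).

For $b\in\{P_1,P_2,Q\}$, let $\mu_b$ be the length of the common initial part of the $w$–$b$ and $w$–$y$ paths in $T$. Then $d_T(b,y)=d_T(w,b)+d(w,y)-2\mu_b$. Substituting this and (1) into (4) gives
$$d(\ell_\sigma,y)=d(w,y)+M+E+N-x_\sigma-2\max\{\mu_{P_\sigma},\ \mu_{P_{3-\sigma}}-x_\sigma,\ \mu_Q-x_\sigma\}.$$
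In the three cases of (3), the triple $(\mu_{P_1},\mu_{P_2},\mu_Q)$ equals $(1,1+t,0)$, $(1+t,1,0)$ and $(0,0,j)$ respectively. In each case the maximum is $g_\sigma(y)$. ∎

Thus $w,\ell_1,\ell_2$ fail to separate two vertices of $T^\circ$ exactly when these vertices have the same distance from $w$ and the same value of $g$.

**Lemma 5.** Let $t^*=x_1-x_2$.

(a) If $t^*\notin D_\gamma$, then two distinct vertices in the site of $\gamma$ are not separated by $W_x$.

(b) If $t^*\in D_\gamma$ and $x_1,x_2\ge1$, then $W_x$ separates all pairs in $T^\circ$.

*Proof.* (a) There is a hair of length $N$ at $u_{t^*}$. Let $y$ be the vertex over $u_{t^*}$ at height $\min(x_1,x_2)$, and let $j=1+\max(x_1,x_2)$. Both $y$ and $v_j$ lie in the site, at distance $j$ from $w$. By (3), $g(y)=g(v_j)$. By Lemma 4(b) and (c), no landmark separates them.

(b) Suppose that distinct $y,y'\in T^\circ$ have the same distance from $w$ and the same value of $g$. The vertices $v_j$ have distinct distances from $w$, and so do the vertices over any one $u_t$. Moreover, $g(u_t)$ determines $t$: its larger coordinate is $1+|t|$, and $g_2-g_1$ has the sign of $t$ because $x_1,x_2\ge1$.

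So we may assume that $y$ is over some $u_t$, at height $h$, and that $y'=v_j$. By symmetry assume $t\ge0$. Both coordinates of $g(y)$ are positive, so $g(v_j)=(j-x_1,j-x_2)$. Comparing $g_2-g_1$ gives
$$\min(t,x_1)=x_1-x_2<x_1,$$
and hence $t=t^*$. Comparing $g_2$ gives $j=1+t+x_2$. Comparing distances from $w$ gives $j=1+t+h$. So $h=x_2\ge1$. But there is no hair at $u_{t^*}$, a contradiction. ∎

### 3.5 From solutions to resolving sets

**Lemma 6.** If $x$ is a solution with values in $[1,N-1]$, then $W_x$ resolves $H$.

*Proof.* Call a vertex *secured* if it lies on the unique geodesic between two landmarks. These two landmarks separate it from every other vertex, because a vertex with the same two distances would lie at the same position on a geodesic between them.

Let $\ell=r_z$ be the landmark of a variable on side $\sigma$. The wire principle gives the following unique geodesics.

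1. Each wire from an anchor to an address hub is the unique geodesic between its ends.
2. The geodesic from $\ell$ to $S_\sigma^\varepsilon$ consists of $r_z,\dots,r_0,r$ and the wire to that hub.
3. The geodesic from $a_1$ to $a_2$ consists of their wires to the spine and the $P_1$–$P_2$ path of the spine.
4. The geodesic from $\ell$ to $a_\sigma$ contains $r_z,\dots,r_N$ and the wire from $r_N$ to $P_\sigma$, because $M+N-z<M+N+z$.
5. The geodesic from $\ell$ to the landmark of a variable on the other side contains the wire from $r$ to $Q$. Indeed, all four two-wire paths pass through $Q$. Each end reaches $Q$ fastest along its own wire to $Q$, because $M+z<M+2N-z$ whenever $z<N$.

In items 3–5 we used that the spine is the only hub site with wires to both gadget sites.

So every vertex is secured, except possibly those of the sets $T_\gamma^\circ$, the leaf $q$, and the leaves $\rho$. It remains to separate these vertices from one another.

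The leaves are not landmarks and have distinct secured neighbours, so they are separated from one another. The anchor $w_\gamma$ separates them from $T_\gamma^\circ$. Indeed, vertices of $T_\gamma^\circ$ are at distance less than $E+N$ from $w_\gamma$, whereas $d(w_\gamma,q)=E+N+1$ and $d(w_\gamma,\rho)\ge2(M-\Delta)>E+N$.

For $\gamma\ne\gamma'$, Lemma 4(a) shows that vertices of $T_\gamma^\circ$ are strictly closer to $w_\gamma$ than to $w_{\gamma'}$, while the reverse holds in $T^\circ_{\gamma'}$. So these two sets are separated. Pairs inside one $T_\gamma^\circ$ are separated by Lemma 5(b). ∎

### 3.6 From resolving sets to solutions

**Lemma 7.** If $A\cup X$ resolves $H$ and $|X|\le2s$, then the difference system has a solution.

*Proof.* Consider a variable on side $\sigma$. Let $U$ consist of its site and the interiors of its four wires. Let $Y\subseteq U$ consist of $\rho$, the vertices $r_0,\dots,r_N$, and the interior of the wire to $P_\sigma$.

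*Step 1: $X$ has exactly one vertex in each set $Y$, and no other vertices.*

The only neighbours of $Y$ outside $Y$ are $r$ and $P_\sigma$. Both are equidistant from $\rho$ and $r_0$, at distances $1$ and $M+N$ respectively. So only vertices of $Y$ can separate $\rho$ and $r_0$. The $2s$ sets $Y$ are disjoint and contain no anchors, which proves the claim.

*Step 2: the vertex $z\in X\cap Y$ is not in the interior of the wire to $P_\sigma$.*

Suppose it is, at distance $\lambda\le M-1$ from $P_\sigma$ along the wire. Let $q'$ be the neighbour of $Q$ on the wire from $r$. We show that every landmark $\ell$ satisfies $d(\ell,q')\ge d(\ell,Q)+1$. Since $q$ is not a landmark, it then follows that $q$ and $q'$ are not separated, a contradiction.

The only landmark in $U$ is $z$. So a geodesic from $\ell$ to $q'$ has a final part that starts at some $b\in\{Q,P_\sigma,S_\sigma^+,S_\sigma^-,z\}$ and has all its other vertices in $U$. It suffices to show that this part has length at least $d(b,Q)+1$.

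This is clear for $b=Q$. Otherwise the part passes through $r$ and ends with $M-2$ edges of the wire to $Q$.

- If $b=z$, its length is $(M-\lambda)+(N+1)+(M-2)\ge\lambda+N+1\ge d(z,Q)+1$.
- If $b=P_\sigma$, the same computation applies with $\lambda=0$.
- If $b=S_\sigma^\varepsilon$, its length is at least $2M+3K-2$. A path through any $w_\gamma$ gives $d(b,Q)\le M-2K+E+N<2M$.

*Step 3: reading off the solution.*

We now know that $z\in\{\rho,r_0,\dots,r_N\}$. Give the variable the value $j$ if $z=r_j$, and the value $0$ if $z=\rho$. Call the resulting assignment $x$.

The vertices $\rho$ and $r_0$ have equal distances to each of $Q,P_\sigma,S_\sigma^+,S_\sigma^-$, and hence to every vertex outside $U$. So $A\cup X$ and $W_x$ separate the same pairs in every constraint site. By Lemma 5(a), $x$ satisfies every constraint. ∎

### 3.7 The parameters

Let $G$ be obtained from $(H,A)$ as in Corollary 2, and put $k=|A|+2s=m+6+2s$. By Lemmas 3, 6 and 7, $\dim(G)\le k$ if and only if the CSP is satisfiable. The construction takes polynomial time.

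**Feedback edge number.** There are $8s+7m+4$ wires and $2s+m+7$ sites, and each site is a tree. So $c=6s+6m-2$, and $c+k=O(m_0)$.

**Bipartiteness.** Two-colour each site so that $Q,a_1,a_2$ get colour 0, while the address hubs and all vertices $r$ and $w$ get colour 1. The numbers $N,K,M$ are even. The wires of length $M\pm1$ join different colours. All other wires have even length and join equal colours. So the colouring extends to $G$.

**Feedback vertex number.** Delete $P_1$, $P_2$ and the four address hubs. Each gadget site keeps at most one complete wire, which goes to $Q$. So the remaining graph is a forest.

**Pathwidth.** Delete $Q$ as well. In each remaining component, deleting at most one vertex ($r$, $w$ or $a_\sigma$) leaves only paths and possibly one comb, that is, a path with pendant paths attached. A comb has pathwidth at most 2. So $G$ has pathwidth at most $7+1+2=10$.

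Since Metric Dimension is in NP, this proves Theorem 2 and the hardness part of Theorem 1. ∎

*Remark.* The new parameter is linear in $m_0$. An algorithm with running time $f(c)\,n^{o(c/\log c)}$ would therefore give one for binary CSP with exponent $o(m_0/\log m_0)$. Marx [15] excludes the latter under the Exponential Time Hypothesis. Refutations of that hypothesis have recently been claimed (see arXiv:2611.02650), and none of our theorems uses it.

## 4. The corridor description

Trees are solvable in polynomial time, so from now on assume $c\ge1$. Bounds like (c) below are known [3, 4], and we include a short proof.

**Lemma 8.** In polynomial time one can compute $(H,A)$ and an integer $\delta$ with $\dim(G)=\delta+\operatorname{ext}(H,A)$ such that:

(a) $H$ consists of the core of $G$ and some hairs of $G$, at most one at each core vertex;

(b) the edges of the core are partitioned into at most $9c$ geodesics, called *segments*, whose inner vertices have degree two in the core;

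(c) $H$ has a resolving set of size at most $36c$.

*Proof.* (a) Apply Lemma 1 exhaustively, starting from $(G,\emptyset)$. By induction from the leaves, every remaining component outside the core is an anchor-free pendant path, and there is at most one at each core vertex. A component that was changed but not wholly deleted would contain an anchor. So the remaining components are hairs of $G$.

(b) Mark the core vertices of core degree at least three. There are at most $2c-2$ of them. If there are none, mark one arbitrary core vertex. The marked vertices cut the core into at most $3c$ corridors, which are paths or cycles.

A corridor of length 1 is a segment. Cut each corridor of length $\lambda\ge2$ into at most three paths of length at most $\lambda/2$. Each piece is a geodesic, because any other path between its ends contains the rest of the corridor.

(c) The *foot* of a vertex is its nearest core vertex, and its *height* is its distance from the foot. By (a), the foot and the height determine the vertex. Let $X_0$ contain the two ends of each segment and their neighbours on that segment. Then $|X_0|\le36c$.

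Take a segment that has inner vertices. Let $b,b'$ be its ends and $b_+,b'_+$ their neighbours on it. We claim that the foot of $y$ is an inner vertex of this segment if and only if
$$d(b_+,y)<d(b,y)\quad\text{and}\quad d(b'_+,y)<d(b',y).$$
The condition is necessary because the segment is a geodesic. Suppose it holds and the foot is not an inner vertex. A geodesic from $b_+$ to $y$ avoids $b$, so it contains $b'$. Hence $d(b',y)<d(b,y)$. Symmetrically $d(b,y)<d(b',y)$, a contradiction.

So the distances from $y$ to $X_0$ reveal whether its foot is inside a segment, and inside which one. If it is, then $d(b,y)-d(b',y)$ determines the foot. If it is not, then the foot is the unique vertex of $X_0$ nearest to $y$. In both cases the height is then determined as well. ∎

Describe a vertex by a segment $e$ containing its foot, the position $p$ of the foot on $e$, and its height $h$. We say that the vertex lies *over* $e$. Vertices over the ends of segments have several descriptions, which is harmless. For two vertices,
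$$d(y,y')=\begin{cases}|h-h'|&\text{if their feet coincide,}\\ h+h'+D(p,p')&\text{otherwise.}\end{cases}\tag{5}$$
If the segments are equal, then $D(p,p')=|p-p'|$. Otherwise $D$ is the minimum of four functions $\pm p\pm p'+\text{const}$, one for each choice of an end of each segment.

## 5. Membership in W[1]

We use the following standard result [16]: deciding whether a finite relational structure satisfies an existential first-order sentence is in W[1] when parameterized by the length of the sentence.

Apply Lemma 8 and put $t=k-\delta$. The cases $t\le0$ and $t\ge36c$ can be decided directly. Otherwise we must decide whether there are vertices $z_1,\dots,z_t$, not necessarily distinct, such that $A\cup\{z_1,\dots,z_t\}$ resolves $H$.

A *box* is a subset of $\{0,\dots,n\}^4$ described by one inequality $\nu\cdot\xi\le\beta_\nu$ for each $\nu\in\{-1,0,1\}^4$, with integers $|\beta_\nu|\le4n+1$. There are polynomially many descriptions. The intersection of two boxes is described by taking the smaller bound for each $\nu$.

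Fix a vertex $z$ and a segment $e$. By (5), the coordinates $(p,h)$ over $e$ split into $O(1)$ regions, each given by bounds on $p$ and on $h$. On each region, $d(z,\cdot)$ is affine with coefficients of $p$ and $h$ in $\{-1,0,1\}$.

Hence there is an absolute constant $C$ such that, for all segments $e,e'$, we can compute boxes $\Pi_{e,e',1}(z),\dots,\Pi_{e,e',C}(z)$ with the following property. The vertex $z$ fails to separate $y$ over $e$ from $y'$ over $e'$ exactly when $(p,h,p',h')$ lies in one of these boxes.

Call a box *$(e,e')$-clean* if it does not contain the coordinates of any two distinct vertices, over $e$ and $e'$ respectively, that $A$ fails to separate. This can be tested in polynomial time.

Now $A\cup\{z_1,\dots,z_t\}$ resolves $H$ if and only if, for all $e,e'$ and all $j_1,\dots,j_t\in\{1,\dots,C\}$, the box
$$\Pi_{e,e',j_1}(z_1)\cap\dots\cap\Pi_{e,e',j_t}(z_t)$$
is $(e,e')$-clean.

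Build a structure whose elements are the vertices and the box descriptions. Its relations are the graphs of the maps $\Pi_{e,e',j}$, the graph of the intersection operation, and the sets of $(e,e')$-clean boxes. It is computable in polynomial time.

The condition above is a conjunction of at most $(9c)^2C^t$ statements. Quantify existentially over the $z_i$, their boxes, and the intermediate intersections. This gives an existential sentence whose length is bounded by a function of $c$, and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Apply Lemma 8. We may assume that there is an anchor $z$. Otherwise we try every vertex as the first landmark and treat it as an anchor.

**Tracks.** We cover $V(H)$ by sets of two kinds, called *tracks*:

- for each segment and each $h\in\{0,\dots,\eta\}$, the vertices of height $h$ over the segment, indexed by position;
- for each hair longer than $\eta$, its vertices, indexed by height.

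There are $\tau\le9c(\eta+1)+\eta$ tracks. The indices of each track form a subset of $\{0,\dots,n\}$.

**Families.** By (5), the distance from $z$ to the vertex with index $j$ on a given track is one of $O(1)$ expressions $\pm j+\text{const}$. So for any two tracks, possibly equal, the index pairs $(j,j')$ not separated by $z$ lie on $O(1)$ lines $j'=\pm j+\text{const}$.

The pairs of distinct vertices not separated by $A$ therefore fall into $O(\tau^2)$ *families*. A family is given by two tracks, one such line, and the set $J$ of indices $j$ that yield such a pair.

**Guessing.** Guess the number $t\le36c$ of additional landmarks and a track for each. Let $x_1,\dots,x_t$ be their unknown indices.

Fix a family. By (5), the statement "landmark $i$ separates the pair with index $j$" is a Boolean combination of $O(1)$ linear inequalities in $x_i$ and $j$. Each inequality either does not involve $j$, or compares $j$ with an affine function $\varphi(x_i)$, which we call a *breakpoint*.

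For every family, guess the truth values of the inequalities that do not involve $j$. Also guess the order, with ties, of its $O(t)$ breakpoints. In total there are $2^{O(\tau^2c\log(c+1))}$ guesses.

The breakpoints of a family cut the real line into points and open intervals, called *cells*. The guess fixes the truth value of each of the $t$ statements on each cell. Call a cell *bad* if all $t$ statements are false on it. Landmarks consistent with the guess complete $A$ to a resolving set exactly when, in every family, no bad cell meets $J$.

**Testing a guess.** All requirements on the $x_i$ have one of three forms, where $\varphi$ and $\psi$ are affine.

1. $x_i$ lies in a given set. This covers validity of indices, the guessed truth values, and bad cells that are points or unbounded intervals.
2. $\varphi(x_i)<\psi(x_{i'})$ or $\varphi(x_i)\le\psi(x_{i'})$. This covers the guessed orders.
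3. "$\varphi(x_i)\ge j$ or $\psi(x_{i'})\le j$", for each $j\in J$ and each bad cell $(\varphi(x_i),\psi(x_{i'}))$.

Introduce Boolean variables $[x_i\le a]$ for $-1\le a\le n$. Add the implications $[x_i\le a]\Rightarrow[x_i\le a+1]$, and set $[x_i\le-1]$ false and $[x_i\le n]$ true. A comparison of an affine function of $x_i$ with a constant is then a literal or a constant.

Each requirement now becomes a set of clauses with at most two literals.

- For type 1, exclude each forbidden value $a$ by the clause "$x_i<a$ or $x_i>a$".
- For type 2, add the clause "$\varphi(x_i)<\theta$ or $\psi(x_{i'})>\theta$" for every $\theta\in\{\varphi(0),\dots,\varphi(n)\}$. For a weak inequality, replace $>$ by $\ge$.
- A requirement of type 3 is already such a clause.

So each guess is tested by a 2-SAT instance of polynomial size. The least $t$ with a successful guess is $\operatorname{ext}(H,A)$. Since $\tau=O(c(\eta+1))$, the running time is as claimed. ∎
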